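# On Index Coding for Random Graphs over von Neumann Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the index coding problem a sender broadcasts to $n$ receivers, each of which wants one message and knows the messages of its neighbors in a graph $G$. Haviv and Langberg proved that a scalar linear index code for the random graph $G(n,p)$, with $p$ constant, has length $\Omega(\sqrt n)$. Golovnev, Regev and Weinstein improved this to the optimal $\Omega(n/\log n)$. For linear codes with arbitrarily long messages, however, no bound beyond $\sqrt n$ is known.

We determine the answer for linear codes whose messages may be *infinite dimensional*, that is, for codes with coefficients in a von Neumann algebra with a trace. For every constant $p\in(0,1)$, the minimum length of such a code for $G(n,p)$ is almost surely $\Theta(\sqrt n)$. Thus the $\sqrt n$ bound is tight in this model, and clique covering is polynomially far from optimal for almost all graphs. The result determines the order of the tracial Haemers bound of $G(n,p)$, and it has two consequences for ordinary index codes:

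1. No argument based on Shannon's inequalities, the copy lemma and common information can prove an $\omega(\sqrt n)$ lower bound on the broadcast rate of $G(n,p)$, or on its vector linear rate.

2. If our algebras are Connes embeddable, then the broadcast rate of $G(n,p)$ is almost surely $O(\sqrt n)$.

## 1 Introduction

An instance of *index coding* is a graph $G$ on the vertex set $[n]$. A sender holds messages $x_1,\dots,x_n$, and the $i$th receiver knows $x_j$ for every neighbor $j$ of $i$. The sender makes one broadcast, as short as possible, from which each receiver $i$ must recover $x_i$. For instance, the sum of the messages in a clique serves the whole clique, so $\chi(\overline G)$ transmissions always suffice.

The problem is due to Birk and Kol [5]. Bar-Yossef, Birk, Jayram and Kol [4] showed that if each message is one element of a field $\mathbb F$, then the shortest linear code has length $\mathrm{minrk}_{\mathbb F}(G)$, a parameter of Haemers [17]. This is the least $\ell$ for which there are $A\in\mathbb F^{n\times \ell}$ and $B\in\mathbb F^{\ell\times n}$ with
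$$(AB)_{ii}=1 \text{ for all } i,\qquad (AB)_{ij}=0 \text{ for all distinct non-adjacent } i,j. \tag{1}$$

Longer messages can reduce the cost per symbol. Let $\beta_t(G)$ be the number of bits needed by an arbitrary code for messages of $t$ bits. The *broadcast rate* of $G$ is $\beta(G)=\inf_t\beta_t(G)/t=\lim_t \beta_t(G)/t$ (see [2, 7]). The analogous limit for linear codes with messages in $\mathbb F^t$ is the *vector linear rate*, or fractional Haemers bound, $\mathcal H_f(G;\mathbb F)$ [6, 9]. In such codes the entries of $A$ and $B$ are $t\times t$ matrices.

Lubetzky and Stav [21] asked how well one can code for a random graph. Haviv and Langberg [18] proved an $\Omega(\sqrt n)$ lower bound on the minrank. They asked whether any code beats the clique cover, and what happens for long messages. The scalar linear case was settled by Golovnev, Regev and Weinstein [15] for finite fields, and by Alon, Balla, Gishboliner, Mond and Mousset [1] for all fields.

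**Theorem 1.1** ([15, 1]). *For every field $\mathbb F$ and a constant $p\in(0,1)$, almost surely $\mathrm{minrk}_{\mathbb F}(G(n,p))=\Theta(n/\log n)$.*

The proofs count low rank matrices, and the count is useless when $t$ is unbounded. What survives is the inequality $\mathcal H_f(G;\mathbb F)\cdot \mathcal H_f(\overline G;\mathbb F)\ge n$ of [9]. It gives a bound of order $\sqrt n$ for $G(n,\frac12)$, and to our knowledge nothing better is known. This raises the following question:

*Is the $\sqrt n$ bound a weakness of the method, or can linear codes with unrestricted message dimension attain it?*

### 1.1 Our Contribution

We answer this question in the setting where the dimension may be infinite. For a von Neumann algebra $\mathcal M$ with a trace, let $\mathrm{minrk}_{\mathcal M}(G)$ be the least $\ell$ for which (1) has a solution with entries in $\mathcal M$. Let $\mathrm{minrk}_{\rm tr}(G)$ be its minimum over all such $\mathcal M$. The algebra of $t\times t$ complex matrices gives the vector linear codes over $\mathbb C$. In general the trace supplies a notion of dimension, so the independent set bound and the product inequality still hold. Gao, Gribling and Li [14] introduced this setting through their *tracial Haemers bound*, a fractional variant of $\mathrm{minrk}_{\rm tr}$.

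**Theorem 1.2.** *For every constant $p\in(0,1)$, almost surely*
$$\mathrm{minrk}_{\rm tr}(G(n,p))=\Theta(\sqrt n).$$

The same estimate follows for the tracial Haemers bound (Remark 5.2). The main part of Theorem 1.2 is the upper bound. It solves $\Theta(n^2)$ unstructured bilinear equations exactly, using only $O(n^{3/2})$ unknowns. The only property of the random graph that it uses is a spectral one.

**Theorem 1.3.** *Let $G$ be a graph on $[n]$ and let $m\ge1$ be an integer. Let $\sigma$ be an $n\times n$ matrix with entries in $[-1,m]$ and zero diagonal, such that $\sigma_{ij}=-1$ for all distinct non-adjacent $i,j$. Then*
$$\mathrm{minrk}_{\rm tr}(G)\le 1152\,m^4\,(\|\sigma\|+1).$$

For example, the $\pm1$ adjacency matrix of the Paley graph on $n$ vertices has norm $\sqrt n$, so this graph also has a code of length $O(\sqrt n)$.

Our codes are infinite dimensional, and we do not determine $\beta(G(n,p))$ or $\mathcal H_f(G(n,p);\mathbb F)$. The next two results describe what the codes do imply for these parameters.

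**Information inequalities.** The standard way to bound a rate for all message lengths at once is a linear program over entropies [7]. It can be strengthened by the copy lemma, which yields non-Shannon inequalities such as that of Zhang and Yeung [25]. For linear codes it can also be strengthened by common information, which yields Ingleton's inequality and many others [12].

**Theorem 1.4** (informal). *For every constant $p\in(0,1)$, almost surely every such linear program for $G(n,p)$ has value $O(\sqrt n)$, however many auxiliary variables it uses.*

**Codes over finite alphabets.** An algebra is *Connes embeddable* if its elements can be approximated in moments by matrices. Such approximations solve (1) only approximately. We show that this suffices for a non-linear code with zero error.

**Theorem 1.5.** *If $\mathcal M$ is Connes embeddable, then $\beta(G)\le\mathrm{minrk}_{\mathcal M}(G)$ for every graph $G$.*

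Hence an $\omega(\sqrt n)$ lower bound on $\beta(G(n,p))$ would show that the algebras constructed here are not Connes embeddable. Non-embeddable algebras exist [20], but we do not know whether ours are among them.

**Techniques.** We use the deformed Fock spaces of Bożejko and Speicher [8]. These take as input a solution of the braid equation $T_1T_2T_1=T_2T_1T_2$. Our main observation is that an arbitrary matrix can be encoded in a solution for which *both sides vanish*. The positivity and norm arguments in Section 4 are adapted from [8], where $T$ is assumed to be a contraction. The symmetry that produces a trace also appears in [8, 11]. We prove everything we need about these spaces. The signed bipartite doubling in Section 3 was suggested by the quantum isomorphisms between Hadamard graphs found by Chan and Martin [10] and by Gromada [16].

### 1.2 Outline

Section 2 collects background and proves the product inequality. Section 3 encodes a matrix in a solution of the braid equation, and Section 4 builds an algebra from this solution. Section 5 proves Theorems 1.2 and 1.3, and Section 6 proves Theorems 1.4 and 1.5. Section 7 lists open questions.

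## 2 Preliminaries

A property holds *almost surely* if its probability tends to $1$ as $n\to\infty$. We write $N(i)$ for the set of neighbors of $i$, and $\|\cdot\|$ for the Euclidean norm and the operator norm.

A *tracial von Neumann algebra* is a weakly closed unital $*$-algebra $\mathcal M$ of bounded operators on a Hilbert space, with a faithful normal state $\tau$ satisfying $\tau(XY)=\tau(YX)$. For a square matrix $Z$ over $\mathcal M$ put $\mathrm{Tr}\,Z=\sum_i\tau(Z_{ii})$. We use the following standard facts (see [3]).

- $\mathcal M$ contains the range projections of its elements and the bounded Borel functions of its self-adjoint elements. Matrix algebras over $\mathcal M$, and tensor products of two such algebras, are again tracial von Neumann algebras.
- $\mathcal M$ embeds, with its trace, in a $\mathrm{II}_1$ factor, for example in the free product $\mathcal M * L(F_2)$.
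- In a $\mathrm{II}_1$ factor, if a projection $q$ has $\tau(q)\ge 1/r$ for an integer $r$, then there are $w_1,\dots,w_r$ with $\sum_h w_h^*qw_h=1$. Indeed, $1$ is a sum of $r$ projections of trace $1/r$, and each is equivalent to a subprojection of $q$.

A solution of (1) over $\mathcal M$ is an index code in the usual way. The sender maps $x\in\mathcal M^n$ to $Bx\in\mathcal M^\ell$. Receiver $i$ computes $(ABx)_i=x_i+\sum_{j\in N(i)}(AB)_{ij}x_j$ and subtracts the terms it knows.

**Claim 2.1.** *If $A\in\mathcal M^{n\times\ell}$ and $B\in\mathcal M^{\ell\times n}$ satisfy $AB=I_n$, then $\ell\ge n$.*

**Proof:** The matrix $E=BA$ is idempotent and $\mathrm{Tr}\,E=n$. Its range projection $q$ satisfies $qE=E$ and $Eq=q$. Hence $n=\mathrm{Tr}(qE)=\mathrm{Tr}(Eq)=\mathrm{Tr}\,q\le\ell$. ∎

In particular, $\alpha(G)\le\mathrm{minrk}_{\rm tr}(G)$. The usual tensor argument also applies.

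**Claim 2.2.** *Every $n$ vertex graph $G$ satisfies $\mathrm{minrk}_{\rm tr}(G)\cdot\mathrm{minrk}_{\rm tr}(\overline G)\ge n$.*

**Proof:** Let $(A,B)$ and $(A',B')$ solve (1) for $G$ and $\overline G$. Over the tensor product of the two algebras, set $A''_{i,(a,b)}=A_{ia}\otimes A'_{ib}$ and $B''_{(a,b),j}=B_{aj}\otimes B'_{bj}$. Then $(A''B'')_{ij}=(AB)_{ij}\otimes(A'B')_{ij}$, so $A''B''=I_n$. Now apply Claim 2.1. ∎

## 3 From Matrices to the Braid Equation

The braid equation for the operator defined below compares a product around a triangle with a sum over three-pointed stars. We first enlarge $\sigma$ so that both expressions vanish. Passing to a bipartite matrix removes the triangles, and adding negatively weighted copies of the vertices cancels the stars.

**Definition 3.1.** *A real symmetric matrix $S$, indexed by a finite set $L$, is $m$-admissible if its entries lie in $[-1,m]$ and for all $x,y,z\in L$, not necessarily distinct,*
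$$S_{xy}S_{yz}S_{zx}=0\qquad\text{and}\qquad\sum_{w\in L}S_{wx}S_{wy}S_{wz}=0. \tag{2}$$

**Lemma 3.2.** *Let $m\ge1$ be an integer and let $\sigma$ be an $n\times n$ matrix with entries in $[-1,m]$. There is an $m$-admissible matrix $S$ with $\|S\|=(m+1)\|\sigma\|$, and there are $2n$ distinct indices $i^+,i^-$ ($i\in[n]$), such that $S_{i^+j^-}=\sigma_{ij}$ for all $i,j$.*

**Proof:** Let $\varphi=(1,-\frac1m,\dots,-\frac1m)$, with $m^3$ negative entries. Then $\sum_h\varphi_h^3=0$ and $\|\varphi\|^2=m+1$. Put
$$C=\sigma\otimes\varphi\varphi^{\mathsf T},\qquad S=\begin{pmatrix}0&C\\ C^{\mathsf T}&0\end{pmatrix}.$$
Let $i^+$ and $i^-$ correspond to row $(i,1)$ and column $(i,1)$ of $C$. The norm of $S$ is as stated. Each entry of $C$ is an entry of $\sigma$ multiplied by $1$, $-1/m$ or $1/m^2$, so it lies in $[-1,m]$.

The first identity in (2) holds because $S$ is bipartite. In the second, all terms vanish unless $x,y,z$ are on the same side, and in that case the sum has the factor $\sum_h\varphi_h^3=0$. ∎

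Until the end of Section 4, fix an $m$-admissible matrix $S$ indexed by $L$, a positive integer $k\ge 2m\|S\|$, and a set $K$ of size $k$ disjoint from $L$.

Consider the complete bipartite graph between $L$ and $K$. Let $H$ be the complex Hilbert space with an orthonormal basis of *letters* $e_{yz}$, one for each directed edge $(y,z)$. Write $\overline{e_{yz}}=e_{zy}$. A *word* is a tensor product of letters. It is a *walk* if every letter ends where the next one starts, and we identify a walk with its sequence of vertices.

In a closed walk $(z_1,z_2,z_3,z_4)$ of length four, two opposite positions hold vertices $x,x'\in L$. Define
$$W(z_1,z_2,z_3,z_4)=S_{xx'}/k.$$
This weight is invariant under cyclic shifts. Define $T$ on $H\otimes H$ by
$$T(e_{yc}\otimes e_{cz})=\sum_{c'}W(y,c,z,c')\,e_{yc'}\otimes e_{c'z},$$
where $c'$ ranges over the side of $c$, and let $T$ vanish on words that are not walks. On $H^{\otimes r}$, let $T_i$ be $T$ applied to positions $i$ and $i+1$. Thus $T_i$ kills a word whose letters do not match at the $i$th junction. Otherwise it changes only the vertex at that junction.

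**Lemma 3.3.** *The operator $T$ is self-adjoint and satisfies*

1. *$-1\le T\le m$,*
2. *$\|T_1T_2\|\le\frac12$, and*
3. *$T_1T_2T_1=T_2T_1T_2=0$.*

**Proof:** Fix the endpoints $y,z$ of a walk of length two. If $y,z\in L$, then $T$ acts on the middle vertex by the $k\times k$ matrix with all entries $S_{yz}/k$, whose eigenvalues belong to $\{S_{yz},0\}$. If $y,z\in K$, then $T$ acts by $S/k$, which has norm at most $1/(2m)$. This proves self-adjointness and Item 1.

The products in Items 2 and 3 vanish on words that are not walks. The walks of length three span two orthogonal invariant subspaces, according to the side of the first vertex. On each of them, one of $T_1,T_2$ has norm at most $m$ and the other has norm at most $1/(2m)$. This proves Item 2.

The coefficient of the walk $(y,c'',d',z)$ in $T_1T_2T_1(y,c,d,z)$ is
$$\sum_{c'}W(y,c,d,c')\,W(c',d,z,d')\,W(y,c',d',c'').$$
If $y\in L$ it equals $k^{-2}S_{yd}S_{dd'}S_{yd'}$. If $y\in K$ it equals $k^{-3}\sum_{c'}S_{cc'}S_{c'z}S_{c'c''}$. Both are zero by (2). Reversing all walks exchanges $T_1$ and $T_2$, so $T_2T_1T_2=0$ as well. ∎

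## 4 The Algebra

In this section we prove the following theorem.

**Theorem 4.1.** *There are a tracial von Neumann algebra $(\mathcal M,\tau)$ and elements $X_{xa},X_{ax}\in\mathcal M$, for $x\in L$ and $a\in K$, with the following properties. For all distinct $x,y\in L$, the element $Z_{xy}=\sum_{a\in K}X_{xa}X_{ay}$ satisfies*

1. *$\tau(Z_{xy}^*Z_{xy})=k(1+S_{xy})$, and*
2. *if $S_{xy}=0$, then $\|Z_{xy}\|\le12m\sqrt k$.*

By Item 1, $Z_{xy}=0$ whenever $S_{xy}=-1$. This gives the zeros in (1). Item 2 will be used for the diagonal.

The plan is to put a new inner product on words, in which $\sum_a e_{xa}\otimes e_{ay}$ has squared norm $k(1+S_{xy})$. The elements $X$ add or remove a letter at the left end of a word. They commute with the corresponding operators at the right end, and this yields the trace.

### 4.1 The Inner Product

Let $s_i$ be the transposition $(i,i+1)$. For a permutation $\pi$ of $[r]$ with a reduced expression $s_{i_1}\cdots s_{i_h}$, set $T_\pi=T_{i_1}\cdots T_{i_h}$. Any two reduced expressions are related by braid moves and by commuting distant generators, so $T_\pi$ is well defined by Lemma 3.3. Define
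$$P_r=\sum_{\pi}T_\pi\quad\text{on } H^{\otimes r},$$
with $P_0=1$. Since $T_\pi^*=T_{\pi^{-1}}$, the operator $P_r$ is self-adjoint.

**Lemma 4.2.** *For every $r$, the operator $P_r$ is positive semidefinite.*

**Proof:** We first show that $P_r$ is invertible whenever $1+T$ is invertible.

For $J\subseteq[r-1]$, let $\Gamma_J$ be the group generated by $\{s_i: i\in J\}$, and let $w_J$ be its longest element. Every permutation has a unique factorization $\pi=\pi'w$, where $w\in\Gamma_J$ and $\pi'$ is the shortest element of $\pi\Gamma_J$. The lengths add in this factorization. Moreover, $w=w_J$ if and only if every $i\in J$ is a descent of $\pi$. Let $D_J$ be the sum of $T_{\pi'}$ over the shortest coset representatives. Then
$$P_r=D_J\sum_{w\in\Gamma_J}T_w\qquad\text{and}\qquad\sum_{J\subseteq[r-1]}(-1)^{|J|}D_JT_{w_J}=1.$$
The second identity is inclusion-exclusion, since only the identity permutation has no descents.

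If $J$ contains $i$ and $i+1$, then $w_J$ has a reduced expression ending in $s_is_{i+1}s_i$, so $T_{w_J}=0$. Otherwise the operators $T_i$ with $i\in J$ commute, $P_r=D_J\prod_{i\in J}(1+T_i)$, and $T_{w_J}=\prod_{i\in J}T_i$. Summing over the sets $J$ with no two consecutive elements gives
$$P_r\cdot\sum_J(-1)^{|J|}\prod_{i\in J}(1+T_i)^{-1}T_i=1.$$
So $P_r$ is invertible.

This argument used only Item 3 of Lemma 3.3. It therefore applies to $uT$ for every $u\in[0,1)$, because $1+uT$ is invertible by Item 1. The resulting matrices $P_r(u)$ are self-adjoint, invertible and continuous in $u$, and $P_r(0)=1$. Hence they are all positive definite. Letting $u\to1$ completes the proof. ∎

Decomposing permutations into cosets of the stabilizer of the first or the last position gives
$$P_{r+1}=(1\otimes P_r)R_{r+1}=(P_r\otimes1)R'_{r+1}, \tag{3}$$
where
$$R_{r+1}=1+T_1+T_1T_2+\dots+T_1\cdots T_r,\qquad R'_{r+1}=1+T_r+T_rT_{r-1}+\dots+T_r\cdots T_1.$$

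**Lemma 4.3.** *For every $r$, we have $P_{r+1}\le4m(1\otimes P_r)$ and $P_{r+1}\le 4m(P_r\otimes1)$.*

**Proof:** Group the factors of each term of $R_{r+1}$ in consecutive pairs. Lemma 3.3 gives $\|R_{r+1}\|\le(1+m)\sum_{h\ge0}2^{-h}\le4m$. By (3),
$$P_{r+1}^2=(1\otimes P_r)R_{r+1}R_{r+1}^*(1\otimes P_r)\le(4m)^2(1\otimes P_r)^2.$$
The square root is operator monotone, so the first inequality follows. The second is proved in the same way. ∎

Write $H^{\otimes0}=\mathbb C\Omega$. Give $H^{\otimes r}$ the form $\langle\xi,P_r\eta\rangle$, and declare different tensor powers orthogonal. Let $\mathcal F$ be the Hilbert space obtained from $\bigoplus_{r\ge0}H^{\otimes r}$ by dividing out the null vectors and completing.

For a letter $e$ define $\lambda(e)\xi=e\otimes\xi$ and $\rho(e)\xi=\xi\otimes e$. By Lemma 4.3 these are well defined operators on $\mathcal F$ of norm at most $\sqrt{4m}$. The same lemma shows that for distinct letters $f_a$ and any $\xi_a\in\mathcal F$,
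$$\Big\|\sum_a\lambda(f_a)\xi_a\Big\|_{\mathcal F}^2\le4m\sum_a\|\xi_a\|_{\mathcal F}^2. \tag{4}$$
Their adjoints on $\mathcal F$ kill $\Omega$. By (3), for $\xi\in H^{\otimes r}$ with $r\ge1$,
$$\lambda(e)^*\xi=(\langle e|\otimes1)R_r\xi,\qquad\rho(e)^*\xi=(1\otimes\langle e|)R'_r\xi, \tag{5}$$
where $\langle e|$ takes the coefficient of $e$ in the indicated position.

### 4.2 The Trace

For every letter $e$ put
$$X_e=\lambda(e)+\lambda(\bar e)^*,\qquad Y_e=\rho(e)+\rho(\bar e)^*.$$
Then $X_e^*=X_{\bar e}$, $Y_e^*=Y_{\bar e}$ and $X_e\Omega=Y_e\Omega=e$. We write $X_{yz}$ for $X_{e_{yz}}$. Let $\mathcal M$ be the von Neumann algebra generated by the $X_e$, and let $\tau(Z)=\langle\Omega,Z\Omega\rangle_{\mathcal F}$.

**Lemma 4.4.** *For all letters $e$ and $f$, the operators $X_e$ and $Y_f$ commute.*

**Proof:** Every $\lambda(e)$ commutes with every $\rho(f)$, so their adjoints commute too. It remains to show that $[\lambda(\bar e)^*,\rho(f)]=[\rho(\bar f)^*,\lambda(e)]$. On $\Omega$, both sides give $\Omega$ if $f=\bar e$ and $0$ otherwise.

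Let $\xi$ be a word of length $r\ge1$. We have $R_{r+1}=R_r\otimes1+T_1\cdots T_r$ and $R'_{r+1}=1\otimes R'_r+T_r\cdots T_1$. By (5), the two commutators therefore map $\xi$ to
$$(\langle\bar e|\otimes1)\,T_1\cdots T_r(\xi\otimes f)\qquad\text{and}\qquad(1\otimes\langle\bar f|)\,T_r\cdots T_1(e\otimes\xi).$$
Both vectors vanish unless $\xi$ is a walk $(z_0,\dots,z_r)$, $e=e_{y_0z_0}$ and $f=e_{z_ry_r}$ for some $y_0,y_r$. In that case the first vector equals
$$\sum_{y_1,\dots,y_{r-1}}\ \prod_{h=1}^rW(z_{h-1},z_h,y_h,y_{h-1})\cdot(y_0,\dots,y_r),$$
because $T_h$ replaces $z_h$ by $y_{h-1}$. In the second vector $T_h$ replaces $z_{h-1}$ by $y_h$, so it is the same sum with the weights $W(y_{h-1},z_{h-1},z_h,y_h)$. The two agree since $W$ is invariant under cyclic shifts. ∎

**Proof of Theorem 4.1:** The vector state $\tau$ is normal. By Lemma 4.4, every $Z\in\mathcal M$ commutes with every $Y_e$. Hence, with inner products taken in $\mathcal F$,
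$$\tau(ZX_e)=\langle\Omega,ZY_e\Omega\rangle=\langle Y_{\bar e}\Omega,Z\Omega\rangle=\langle X_{\bar e}\Omega,Z\Omega\rangle=\tau(X_eZ).$$
Polynomials in the $X_e$ are weakly dense in $\mathcal M$, so $\tau$ is a trace.

If $\tau(Z^*Z)=0$, then $Z\Omega=0$, and so $Z$ kills all the vectors $Y_{f_r}\cdots Y_{f_1}\Omega$. Such a vector is $f_1\otimes\dots\otimes f_r$ plus a combination of shorter words. These vectors therefore span a dense subspace, and $Z=0$. Thus $\tau$ is faithful.

For Item 1, since $x\ne y$ we have $Z_{xy}\Omega=\zeta$, where $\zeta=\sum_ae_{xa}\otimes e_{ay}$. By definition $T\zeta=S_{xy}\zeta$. Hence
$$\tau(Z_{xy}^*Z_{xy})=\langle\zeta,(1+T)\zeta\rangle=k(1+S_{xy}).$$

For Item 2, expand
$$Z_{xy}=\sum_a\lambda(e_{xa})\lambda(e_{ay})+\sum_a\lambda(e_{xa})\lambda(e_{ya})^*+\Big(\sum_a\lambda(e_{ya})\lambda(e_{ax})\Big)^*+\sum_a\lambda(e_{ax})^*\lambda(e_{ay}).$$
By (4), each of the first three sums has norm at most $4m\sqrt k$. We claim that every term of the last sum is zero. It kills $\Omega$ because $x\ne y$. For $\xi\in H^{\otimes r}$ with $r\ge1$, use $R_{r+1}=1+T_1(1\otimes R_r)$ to get
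$$\lambda(e_{ax})^*\lambda(e_{ay})\xi=(\langle e_{ax}|\otimes1)\,T_1(e_{ay}\otimes R_r\xi).$$
The operator $T_1$ changes the first letter from $e_{ay}$ to $e_{ax}$ only with the weight $S_{xy}/k$, which is zero. ∎

## 5 The $\Theta(\sqrt n)$ Bound

Theorem 4.1 gives a matrix with the required zeros, but its diagonal entries need not be invertible. We show that each of them is invertible on a constant fraction of the space, and we repeat the code a constant number of times to cover the whole space.

**Proof of Theorem 1.3:** Let $S$ be given by Lemma 3.2, and let $k=\lfloor4m^2\|\sigma\|\rfloor+1$, so that $k\ge2m\|S\|$. Apply Theorem 4.1, and embed $\mathcal M$ in the $\mathrm{II}_1$ factor $\mathcal N=\mathcal M*L(F_2)$. Since $\tau$ is faithful, $Z_{i^+j^-}=0$ for all distinct non-adjacent $i,j$.

Fix $i$ and write $Z=Z_{i^+i^-}$. As $\sigma_{ii}=0$, we have $\tau(Z^*Z)=k$ and $\|Z^*Z\|\le144m^2k$. Let $q_i$ be the spectral projection of $Z^*Z$ for $[k/2,\infty)$. Then
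$$k\le k/2+144m^2k\cdot\tau(q_i),$$
so $\tau(q_i)\ge1/r$ for $r=288m^2$. Choose $w_{i1},\dots,w_{ir}\in\mathcal N$ with $\sum_hw_{ih}^*q_iw_{ih}=1$. Let $\psi(u)=1/u$ for $u\ge k/2$ and $\psi(u)=0$ otherwise. The element $g_i=\psi(Z^*Z)Z^*$ satisfies $g_iZ=q_i$.

Define $A$ and $B$, with inner index $(h,a)\in[r]\times K$, by
$$A_{i,(h,a)}=w_{ih}^*\,g_i\,X_{i^+a},\qquad B_{(h,a),j}=X_{aj^-}\,w_{jh}.$$
Then $(AB)_{ij}=\sum_hw_{ih}^*g_iZ_{i^+j^-}w_{jh}$. This equals $1$ if $i=j$, and $0$ if $i,j$ are distinct and non-adjacent. The length of the code is $rk\le1152m^4(\|\sigma\|+1)$. ∎

We apply this together with the following result of Füredi and Komlós.

**Theorem 5.1** ([13]). *Fix a bounded real distribution with mean zero. An $n\times n$ symmetric matrix with zero diagonal, whose entries above the diagonal are independent samples from it, almost surely has norm $O(\sqrt n)$.*

**Proof of Theorem 1.2:** Let $G$ be distributed as $G(n,p)$. Put $\sigma_{ij}=(1-p)/p$ on edges, $\sigma_{ij}=-1$ on non-edges, and $\sigma_{ii}=0$. The entries have mean zero, so $\|\sigma\|=O(\sqrt n)$ almost surely. Theorem 1.3 with $m=\lceil(1-p)/p\rceil$ gives $\mathrm{minrk}_{\rm tr}(G)=O(\sqrt n)$.

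The graph $\overline G$ is distributed as $G(n,1-p)$, so almost surely $\mathrm{minrk}_{\rm tr}(\overline G)=O(\sqrt n)$ as well. Claim 2.2 now gives $\mathrm{minrk}_{\rm tr}(G)=\Omega(\sqrt n)$. ∎

**Remark 5.2.** The tracial Haemers bound $\mathcal H_{\rm tr}(G)$ of [14] is the infimum of the numbers $\mu$ with the following property. Some tracial von Neumann algebra has projections $E_i$ of trace $1/\mu$, such that each $E_i$ has zero meet with the join of the $E_j$ over the non-neighbors $j\ne i$ of $i$. Given a solution of (1), the range projections of the columns of $B$ have this property with $\mu=\ell$. Thus $\mathcal H_{\rm tr}\le\mathrm{minrk}_{\rm tr}$. It is shown in [14] that $\mathcal H_{\rm tr}$ is at least $\alpha$ and is multiplicative under strong products, so $\mathcal H_{\rm tr}(G)\mathcal H_{\rm tr}(\overline G)\ge n$. It follows that $\mathcal H_{\rm tr}(G(n,p))=\Theta(\sqrt n)$ almost surely.

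## 6 Consequences for the Broadcast Rate

### 6.1 The Limits of Information Inequalities

We first define the linear programs of Theorem 1.4.

**Definition 6.1.** *An extension program for $G$ has a variable $h(U)$ for every subset $U$ of a finite ground set. The ground set contains elements $x_1,\dots,x_n,y$, and the program minimizes $h(\{y\})$. The function $h$ must be monotone and submodular. It must satisfy $h(U)=|U|$ for $U\subseteq\{x_1,\dots,x_n\}$ and $h(\{x_1,\dots,x_n,y\})=n$, and adding $x_i$ to $\{y\}\cup\{x_j:j\in N(i)\}$ must leave $h$ unchanged. The other elements and constraints arise from any finite sequence of the following steps.*

- *Common information: for sets $U,V$ of existing elements, add an element $z$ with $h(U\cup\{z\})=h(U)$, $h(V\cup\{z\})=h(V)$ and $h(\{z\})=h(U)+h(V)-h(U\cup V)$.*
- *Copy: for a partition of the existing elements into $U$ and $V$, add a copy $V'$ of $V$. Require that $h$ agrees on corresponding subsets of $U\cup V$ and $U\cup V'$, and that $h(U\cup V\cup V')=2h(U\cup V)-h(U)$.*

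The value of such a program is a lower bound on the vector linear rate over every field. If only copy steps are used, it is also a lower bound on $\beta(G)$. Theorem 1.4 follows from Theorem 1.2 and the next statement.

**Theorem 6.2.** *Every extension program for $G$ has value at most $\mathrm{minrk}_{\rm tr}(G)$.*

**Proof:** Let $(A,B)$ solve (1) over $\mathcal M$ with length $\ell$. We use the von Neumann dimension of Hilbert left $\mathcal M$-modules, normalized by $\dim L^2(\mathcal M)=1$. Closed submodules satisfy
$$\dim(E\vee F)+\dim(E\cap F)=\dim E+\dim F,$$
where $\vee$ denotes the closed span (see [3]). We assign a submodule to each element, and let $h(U)$ be the dimension of the closed span of the submodules assigned to $U$. This function is monotone and submodular.

Start in the space $L^2(\mathcal M)^n$ of row vectors. Assign the $j$th coordinate subspace to $x_j$, and the closure of $\{\xi B:\xi\in L^2(\mathcal M)^\ell\}$ to $y$. Then $h(\{y\})\le\ell$. Let $A_i$ be the $i$th row of $A$. For every $\eta\in L^2(\mathcal M)$, the vector $\eta A_iB$ has $i$th coordinate $\eta$ and is supported on $\{i\}\cup N(i)$. This gives the decoding constraints.

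In a common information step, assign to $z$ the intersection of the spans of $U$ and $V$. In a copy step, write the ambient module as $E\oplus E^\perp$, where $E$ is the span of $U$. It has two natural embeddings in $E\oplus E^\perp\oplus E^\perp$, which agree on $E$. Use the first for $U\cup V$ and the second for $V'$. In both steps the new constraints hold and the earlier values of $h$ are unchanged. ∎

### 6.2 From Matrix Approximations to Index Codes

If $\mathcal M$ is Connes embeddable, then for any finitely many of its elements there are complex matrices, of no larger norms, whose normalized traces approximate any finitely many prescribed $*$-moments arbitrarily well. We apply such matrices to integer messages and quantize the result. Quantization of real index codes appears in [19]. Here the sender must also repair the errors caused by the approximation.

**Proof of Theorem 1.5:** Let $\ell=\mathrm{minrk}_{\mathcal M}(G)$ and fix a solution of (1). The constants $C_1,C_2,\dots$ below depend only on this solution. Let $\mathcal I$ be the set of pairs $(i,j)$ with $j\notin N(i)$, including those with $j=i$. Let $Q$ be a large power of $2$.

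By embeddability, there are an integer $d$, $d\times\ell d$ matrices $A_i$ and $\ell d\times d$ matrices $B_j$, all of norm at most $C_1$, with the following property. For $(i,j)\in\mathcal I$, the matrix $\Delta_{ij}=A_iB_j-\delta_{ij}I$ has squared Frobenius norm at most $d/Q^3$. By identifying $\mathbb C$ with $\mathbb R^2$ we may assume that the matrices are real. At most $d/Q$ singular values of $\Delta_{ij}$ exceed $1/Q$. Hence there is a matrix $\Pi_{ij}$ with at most $d/Q$ orthonormal rows such that $\|\Delta_{ij}(I-\Pi_{ij}^{\mathsf T}\Pi_{ij})\|\le1/Q$.

Regard messages of $t=d\log_2Q$ bits as vectors $x_j\in\{0,\dots,Q-1\}^d$. Let $y$ consist of $y_0=\sum_jB_jx_j$ and the vectors $y_{ij}=\Pi_{ij}x_j$ for $(i,j)\in\mathcal I$. It has dimension $D\le(\ell+n^2/Q)d$ and norm at most $C_2Q\sqrt d$. Given $y$, receiver $i$ could compute
$$A_i\Big(y_0-\sum_{j\in N(i)}B_jx_j\Big)-\sum_{j\notin N(i)}\Delta_{ij}\Pi_{ij}^{\mathsf T}y_{ij}\;=\;x_i+\sum_{j\notin N(i)}\Delta_{ij}(I-\Pi_{ij}^{\mathsf T}\Pi_{ij})x_j.$$
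The right side is within distance $n\sqrt d$ of $x_i$, and the left side is $C_3$-Lipschitz in $y$.

The sender transmits the point nearest to $y$ in a fixed $\sqrt d$-net of the ball of radius $C_2Q\sqrt d$. There is such a net with at most $(C_4Q)^D$ points. From this point, receiver $i$ computes an estimate within distance $(n+C_3)\sqrt d$ of $x_i$. By a volume bound, at most $C_5^d$ integer vectors are this close to the estimate. The sender can compute every receiver's estimate, so it also transmits the position of each $x_i$ in the corresponding list.

Every receiver now decodes correctly on every input. Therefore
$$\beta(G)\le\frac{(\ell+n^2/Q)\,d\log_2(C_4Q)+nd\log_2C_5+n+1}{d\log_2Q},$$
and the right side tends to $\ell$ as $Q\to\infty$. ∎

The algebra $L(F_2)$ is Connes embeddable, and free products preserve embeddability [24]. So if the algebra $\mathcal M$ built from $G$ in Section 4 is embeddable, then so is the factor $\mathcal N$ of Section 5. This gives the following.

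**Corollary 6.3.** *For every constant $p\in(0,1)$ there is a constant $C$ such that almost surely the graph $G=G(n,p)$ satisfies $\beta(G)\le C\sqrt n$, or the algebra $\mathcal M$ built from $G$ is not Connes embeddable.*

## 7 Concluding Remarks and Open Questions

We showed that linear index codes for $G(n,p)$ over tracial von Neumann algebras have optimal length $\Theta(\sqrt n)$, whereas over fields the optimal length is $\Theta(n/\log n)$. Any improvement of the $\sqrt n$ bound for vector linear codes must therefore use a property of matrices that these algebras do not share.

The main open question is whether finite dimension behaves like dimension one or like infinite dimension. In particular, are the algebras of Section 4 Connes embeddable? The $q$-Gaussian algebras, which are the best known examples of the construction in [8], have matrix models [23, 22]. Those models rely on scalar commutation factors and do not seem to extend to our $T$. A positive answer would give $\beta(G(n,p))=O(\sqrt n)$. A negative answer would give non-embeddable algebras defined by a random sign matrix.

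It would also be interesting to determine $\mathrm{minrk}_{\rm tr}(G(n,p))$ when $p$ tends to $0$. We have not tried to optimize the dependence on $m$ in Theorem 1.3.

## References

[1] N. Alon, I. Balla, L. Gishboliner, A. Mond and F. Mousset. The minrank of random graphs over arbitrary fields. *Israel J. Math.*, 2020.

[2] N. Alon, A. Hassidim, E. Lubetzky, U. Stav and A. Weinstein. Broadcasting with side information. *FOCS*, 2008.

[3] C. Anantharaman and S. Popa. *An Introduction to II₁ Factors*. Book manuscript.

[4] Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol. Index coding with side information. *FOCS*, 2006.

[5] Y. Birk and T. Kol. Coding on demand by an informed source (ISCOD) for efficient broadcast of different supplemental data to caching clients. *IEEE Trans. Inform. Theory*, 2006.

[6] A. Blasiak. *A Graph-Theoretic Approach to Network Coding*. PhD thesis, Cornell University, 2013.

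[7] A. Blasiak, R. Kleinberg and E. Lubetzky. Index coding via linear programming. arXiv:1004.1379.

[8] M. Bożejko and R. Speicher. Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces. *Math. Ann.*, 1994.

[9] B. Bukh and C. Cox. On a fractional version of Haemers' bound. arXiv:1802.00476.

[10] A. Chan and W. J. Martin. Quantum isomorphism of graphs from association schemes. *J. Combin. Theory Ser. B*, 2024.

[11] R. Correa da Silva and G. Lechner. Modular structure and inclusions of twisted Araki-Woods algebras. *Comm. Math. Phys.*, 2023.

[12] R. Dougherty, C. Freiling and K. Zeger. Linear rank inequalities on five or more variables. arXiv:0910.0284.

[13] Z. Füredi and J. Komlós. The eigenvalues of random symmetric matrices. *Combinatorica*, 1981.

[14] L. Gao, S. Gribling and Y. Li. On a tracial version of Haemers bound. *IEEE Trans. Inform. Theory*, 2022.

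[15] A. Golovnev, O. Regev and O. Weinstein. The minrank of random graphs. *IEEE Trans. Inform. Theory*, 2018.

[16] D. Gromada. Quantum symmetries of Hadamard matrices. *Trans. Amer. Math. Soc.*, 2024.

[17] W. Haemers. On some problems of Lovász concerning the Shannon capacity of a graph. *IEEE Trans. Inform. Theory*, 1979.

[18] I. Haviv and M. Langberg. On linear index coding for random graphs. arXiv:1107.0390.

[19] X. Huang and S. El Rouayheb. Index coding and network coding via rank minimization. *IEEE Information Theory Workshop*, 2015.

[20] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen. MIP\* = RE. arXiv:2001.04383.

[21] E. Lubetzky and U. Stav. Non-linear index coding outperforming the linear optimum. *FOCS*, 2007.

[22] A. Nou. Asymptotic matricial models and QWEP property for q-Araki-Woods von Neumann algebras. arXiv:math/0605790.

[23] P. Śniady. Gaussian random matrix models for q-deformed Gaussian random variables. arXiv:math/0007158.

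[24] D. Voiculescu. A strengthened asymptotic freeness result for random matrices with applications to free entropy. *Int. Math. Res. Not.*, 1998.

[25] Z. Zhang and R. W. Yeung. On characterization of entropy function via information inequalities. *IEEE Trans. Inform. Theory*, 1998.
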